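\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}

\title[Interior of sums of planar sets and curves: a short proof]{A short proof of the Simon--Taylor theorem on the interior of sums of planar sets and curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Simon and Taylor proved that the sum of a curved arc and a generalized product of two sets $A,B\subset\R$ has non-empty interior, provided that $A$ and $B$ are large in the sense of measure, Newhouse thickness, category or cardinality. We give a short, self-contained proof. Three of the cases are read off from a single inclusion and its mirror image. The case of thick Cantor sets follows by minimizing one function; it needs neither the Newhouse gap lemma nor any estimate for the thickness of a subset or an image of a Cantor set. The same minimization recovers the known result on the sum of a circle and the Cartesian square of a symmetric Cantor set of ratio greater than $1/4$.
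\end{abstract}

\maketitle

\section{Introduction}

For a set $E\subset\R^2$ and a curve $\Gamma$, the sum $E+\Gamma$ is the union of the translates of $\Gamma$ by the points of $E$. When $\Gamma$ is the unit circle $S^1$, it is the union of the unit circles centered in $E$. We ask when such a union contains an open set.

The dimension and measure of $E+\Gamma$ are studied in \cite{STmeas}. The interior behaves differently: Simon and Taylor \cite{ST} observed that $E+S^1$ can have empty interior even if $E$ has full measure. Their main theorem rules this out when $E$ is a generalized product of two large sets $A,B\subset\R$. The purpose of this paper is to simplify its proof.

We keep their first step, which turns the problem into that of showing $g(A)\cap B\neq\emptyset$ for a family of implicitly defined maps $g$. Suppose that $g(A)$ misses $B$, although $g$ sends a well-chosen $a\in A$ very close to a well-chosen $b\in B$.
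\begin{itemize}
\item In the cases of measure, category and cardinality, $g$ or $g^{-1}$ then maps a large set into a small one, which is impossible.
\item In the case of thick Cantor sets, we take the point $x\in A$ which minimizes
\[
\bigl(\text{length of the gap of $B$ containing $g(x)$}\bigr)+\varepsilon|x-a|.
\]
Stepping from this gap to a gap of $A$ and back produces a smaller value.
\end{itemize}
The sources of these ideas, in particular an argument of Jiang \cite{Jiang}, are discussed in Section \ref{history}.

The following terminology is used throughout.

\begin{definition}\leavevmode
\begin{enumerate}
\item $E^\circ$ is the interior of $E$, $|\cdot|$ applied to a subset of $\R$ is Lebesgue measure, and $N_r(a):=(a-r,a+r)$.
\item A \emph{Cantor set} is a non-empty, compact, perfect, nowhere dense subset of $\R$.
\item A set is of \emph{first category} if it is a countable union of nowhere dense sets, and of \emph{second category} otherwise. A \emph{Baire set} is the symmetric difference of an open set and a set of first category.
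\item For $0<\lambda<\frac12$, the \emph{symmetric Cantor set} of ratio $\lambda$ is
\[
C_\lambda:=\Bigl\{(1-\lambda)\sum_{k\ge0}d_k\lambda^{k}: d_k\in\{0,1\}\Bigr\}.
\]
\end{enumerate}
\end{definition}

\subsection{Summary of main results}
\begin{enumerate}
\item We prove all four cases of \cite[Theorem 2.2]{ST} (Theorem \ref{main}). Beyond elementary analysis, the proof uses only the implicit function theorem and the Lebesgue density theorem.
\item On the way we obtain the parametric statement \cite[Proposition 2.9]{ST}, in a form which names the interior points (Proposition \ref{prop}).
\item A few more lines give the theorem of \cite{ST} and \cite{LSW} that $(C_\lambda\times C_\lambda)+S^1$ has non-empty interior for $\frac14<\lambda<\frac12$ (Theorem \ref{dust}).
\end{enumerate}

\section{Statements of the results}

\subsection{Generalized products}

\begin{definition}
Let $z\in\mathcal C^1(\R^2)$ satisfy $z_y(x,y)\ne0$ whenever $(x,y)\ne(0,0)$. The \emph{generalized product} of $A,B\subset\R$ is
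\[
P(A,B):=\{(x,z(x,y)):x\in A,\ y\in B\}.
\]
The choice $z(x,y)=y$ gives $A\times B$.
\end{definition}

\begin{theorem}[Simon, Taylor]\label{main}
Suppose that $A,B\subset\R$ satisfy one of the following conditions:
\begin{enumerate}
\item[(i)] both sets have positive Lebesgue measure;
\item[(ii)] both are Cantor sets, and their thicknesses satisfy $\tau(A)\tau(B)>1$;
\item[(iii)] both are of second category, and $B$ is a Baire set;
\item[(iv)] $A$ contains all but countably many points of some non-degenerate interval, and $B$ is uncountable.
\end{enumerate}
If $\Gamma\subset\R^2$ contains a regular $\mathcal C^1$ arc which does not lie on a line, then
\[
\bigl(P(A,B)+\Gamma\bigr)^\circ\ne\emptyset .
\]
\end{theorem}

Thickness is defined in Section \ref{thickness}, and the theorem is proved in Section \ref{proofmain}.

\begin{remark}
In \cite{ST} the sets $A$ and $B$ are bounded, $z$ is $\mathcal C^2$, and the arc is $\mathcal C^2$ with non-vanishing curvature. That statement is contained in the one above.
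\end{remark}

The interior points will be found near the following base points.

\begin{definition}\label{good}
According to which of (i)--(iv) is assumed, we call $(a,b)\in A\times B$ a \emph{good pair} if
\begin{enumerate}
\item[(i)] $a$ is a density point of $A$ and $b$ is a density point of $B$;
\item[(ii)] $B$ accumulates at $b$ from both sides;
\item[(iii)] for all small $r>0$, the set $A\cap N_r(a)$ is of second category and $N_r(b)\setminus B$ is of first category;
\item[(iv)] for all small $r>0$, the set $N_r(a)\setminus A$ is countable and $B\cap N_r(b)$ is uncountable.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop}
Let $A,B$ satisfy one of the conditions of Theorem \ref{main}, and let $(a,b)$ be a good pair. Let $H(\alpha,x,y)$ be a real $\mathcal C^1$ function near $(\alpha_0,a,b)$, with $H_x\ne0$ and $H_y\neq0$ at that point, and put $c_0:=H(\alpha_0,a,b)$. Then for every $(\alpha,c)$ close enough to $(\alpha_0,c_0)$, the equation
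\begin{equation}\label{equation}
H(\alpha,x,y)=c
\end{equation}
has a solution $(x,y)\in A\times B$.
\end{proposition}

\begin{remark}
In other words, one interval around $c_0$ lies in $H(\alpha,A,B)$ for all $\alpha$ near $\alpha_0$. Together with Fact \ref{exist} below, this gives \cite[Proposition 2.9]{ST}.
\end{remark}

\subsection{Symmetric Cantor sets}
Condition (ii) holds for $A=B=C_\lambda$ only if $\lambda>\frac13$, but our proof reaches further.

\begin{theorem}[Simon, Taylor; Li, Shen, Wu]\label{dust}
If $\frac14<\lambda<\frac12$, then
\[
\bigl((C_\lambda\times C_\lambda)+S^1\bigr)^\circ\ne\emptyset.
\]
\end{theorem}

The value $\lambda=\frac13$ is treated by a separate method in \cite[Theorem 2.7]{ST}. The range $\frac14<\lambda<\frac13$ was left open there and was settled in \cite[Theorem 1.2]{LSW}. Our proof is in Section \ref{proofdust}.

\section{History and proof of Proposition \ref{prop}}

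\subsection{History}\label{history}

For $H=x+y$, the measure case goes back to Steinhaus \cite{Steinhaus} and the category case to Piccard \cite{Piccard}. Nonlinear versions are found in Erd\H{o}s and Oxtoby \cite{EO}, J\'arai \cite{Jarai}, and Ra{\l}owski, Szczepaniak and \.Zeberski \cite{RSZ}. Section \ref{three} is the classical argument, arranged so that cases (i), (iii) and (iv) are handled together. The base points in these three cases, the implicit functions of Section \ref{prelim}, and the function $H$ of Section \ref{proofmain} are essentially those of \cite{ST}.

The main simplification is in case (ii). The proof in \cite{ST} has four steps.
\begin{enumerate}
\item An auxiliary $\varepsilon$-thickness is defined and shown to converge to the thickness.
\item The $\varepsilon$-thickness of a smooth image of a Cantor set is estimated.
\item Small pieces of $g(A)$ and $B$ are chosen so that they are still thick and so that, even after perturbation, neither lies in a gap of the other.
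\item The gap lemma of Newhouse \cite{Newhouse}, \cite[p.~63]{PT} is applied to these pieces.
\end{enumerate}
McDonald and Taylor \cite{MT} follow the same route for $\mathcal C^1$ functions. None of these steps appears below.

The argument closest to ours is Jiang's \cite[Section 2.1]{Jiang}. He covers a level curve by finitely many horizontal and vertical strips determined by gaps, takes the narrowest strip, and compares it with the strips through which the curve enters and leaves it. The idea of using an extremal gap in the nonlinear problem is thus his, while passing to shorter gaps is already the basis of the usual proof of the gap lemma. Jiang's theorem is global: both Cantor sets have convex hull $[0,1]$, the slope is confined on the whole square to a range determined by the thicknesses, and strips near the boundary form separate cases. To use such a result here, one would still have to cut out and position thick pieces. We instead add to the gap length a small multiple of the distance to $a$, a device familiar from Ekeland's variational principle \cite{Ekeland}. This keeps the extremal gap near the base point, so that no pieces and no boundary cases arise.

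\subsection{Preliminaries}\label{prelim}

\begin{fact}\label{exist}
In each of the cases (i)--(iv), there are infinitely many choices for each of the points $a$ and $b$ in Definition \ref{good}.
\end{fact}

\begin{proof}
Case (i) is the Lebesgue density theorem. Case (ii) holds because a Cantor set is uncountable and has only countably many complementary intervals.

In case (iii), delete from $A$ every open interval with rational endpoints which meets $A$ in a set of first category. Only a first category part of $A$ is lost, and any remaining point serves as $a$. If $B=O\triangle F$, with $O$ open and $F$ of first category, then any point of $B\setminus F\subset O$ serves as $b$, since $O\setminus B\subset F$.

In case (iv), the same deletion applied to $B$, with ``countable'' in place of ``first category'', gives $b$. Any point of $A$ interior to the given interval serves as $a$.
\end{proof}

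For the rest of this section we suppose that Proposition \ref{prop} fails. Then there are $(\alpha_n,c_n)\to(\alpha_0,c_0)$ for which \eqref{equation} has no solution in $A\times B$. Let $s>0$ be the value of $|H_x/H_y|$ at $(\alpha_0,a,b)$, and fix numbers
\[
0<m<s<M.
\]
In case (ii) we take them so close to $s$ that $M/m<\tau(A)\tau(B)$.

By the implicit function theorem, \eqref{equation} is solved near $(\alpha_0,c_0,a)$ by a $\mathcal C^1$ function $y=\Phi(\alpha,c,x)$, with $\Phi=b$ and $|\Phi_x|=s$ at that point. Put $g_n:=\Phi(\alpha_n,c_n,\cdot)$. After discarding finitely many $n$, there is a compact interval $I$ centered at $a$ such that
\[
m\le|g_n'|\le M\ \text{ on } I,\qquad g_n(a)\to b.
\]
Hence $g_n$ is strictly monotone on $I$, the image $g_n(I)$ contains a fixed interval $J$ centered at $b$ for all large $n$, and $g_n^{-1}(b)\to a$. The absence of solutions gives
\begin{equation}\label{miss}
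g_n(A\cap I)\cap B=\emptyset\qquad\text{and}\qquad g_n^{-1}(B\cap J)\cap A=\emptyset .
\end{equation}

\subsection{Proof of Proposition \ref{prop} in cases (i), (iii) and (iv)}\label{three}

Fix a small $r>0$. For large $n$, \eqref{miss} and the bounds on $g_n'$ give
\begin{align}
g_n\bigl(A\cap N_r(a)\bigr)&\subset N_{2Mr}(b)\setminus B,\label{incl}\\
g_n^{-1}\bigl(B\cap N_r(b)\bigr)&\subset N_{2r/m}(a)\setminus A.\label{mirror}
\end{align}

In case (i), \eqref{incl} implies $m\,|A\cap N_r(a)|\le|N_{2Mr}(b)\setminus B|$. Dividing by $r$ and letting $r\to0$, we get $2m\le0$.

In case (iii), \eqref{incl} says that a homeomorphism between intervals maps a set of second category into a set of first category.

In case (iv), \eqref{mirror} says that an injection maps an uncountable set into a countable set.

Each of these is a contradiction. \qed

\subsection{Newhouse thickness}\label{thickness}

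\begin{definition}
The \emph{gaps} of a Cantor set $K$ are the components of $\R\setminus K$, including the two of infinite length. If $u$ is an endpoint of a bounded gap $G$, the \emph{bridge} at $u$ is the interval which runs from $u$, away from $G$, up to the first gap of length at least $|G|$. The \emph{thickness} $\tau(K)$ is the infimum, over all such $G$ and $u$, of the length of the bridge divided by $|G|$.
\end{definition}

We use thickness only through the following standard consequence of the definition (compare \cite{HKY,Jiang}).

\begin{fact}\label{twogaps}
Let $K$ be a Cantor set and let $W$ be an open interval with $|W|<\diam K$. If $W$ meets $K$ and its endpoints are not in $K$, then one of these endpoints lies in a bounded gap $G$ with $\tau(K)\,|G|\le|W|$.
\end{fact}

\begin{proof}
The endpoints lie in two different gaps $G,G'$, which are not both unbounded. Say $|G|\le|G'|$. Then the bridge of $G$ on the side of $G'$ lies between $G$ and $G'$, and so it lies in $W$.
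\end{proof}

\subsection{Proof of Proposition \ref{prop} in case (ii)}\label{cantor}

Put
\[
\theta:=\frac{M}{m\,\tau(A)\tau(B)}<1,\qquad L:=\frac1m+\frac1{m\,\tau(A)},
\]
and fix $\varepsilon>0$ with $\theta+\varepsilon L<1$.

For $x\in A\cap I$, the point $g_n(x)$ lies in a gap of $B$ by \eqref{miss}. Let $\ell_n(x)\in(0,\infty]$ be the length of this gap. The function $\ell_n$ is locally constant on the compact set $A\cap I$, so
\[
\ell_n(x)+\varepsilon|x-a|
\]
attains its minimum at some $x_n\in A\cap I$. The minimum is at most $\ell_n(a)$, which tends to $0$ because $g_n(a)\to b$ and $B$ accumulates at $b$ from both sides. Therefore $\ell_n(x_n)\to0$, $x_n\to a$ and $g_n(x_n)\to b$. We may thus fix $n$ so large that the gap $V$ of $B$ containing $g_n(x_n)$ satisfies
\[
\overline V\subset J,\qquad \overline{N_{L|V|}(x_n)}\subset I,\qquad L|V|<\diam A,\qquad ML|V|<\diam B.
\]

The interval $g_n^{-1}(V)$ has length at most $|V|/m$ and contains $x_n\in A$. By \eqref{miss}, its endpoints are not in $A$. By Fact \ref{twogaps}, one of them lies in a gap $U$ of $A$ with
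\begin{equation}\label{step1}
|U|\le\frac{|V|}{m\,\tau(A)}.
\end{equation}
Every point of $\overline U$ is within $|V|/m+|U|\le L|V|$ of $x_n$. In particular $\overline U\subset I$.

The interval $g_n(U)$ has length at most $M|U|$ and contains an endpoint of $V$, which is a point of $B$. By \eqref{miss}, its endpoints are not in $B$. By Fact \ref{twogaps} again, some endpoint $x'\in A\cap I$ of $U$ satisfies
\begin{equation}\label{step2}
\ell_n(x')\le\frac{M|U|}{\tau(B)}.
\end{equation}

Together, \eqref{step1} and \eqref{step2} give $\ell_n(x')\le\theta|V|$. Since $|x'-x_n|\le L|V|$ and $|V|=\ell_n(x_n)>0$, we obtain
\[
\ell_n(x')+\varepsilon|x'-a|\le(\theta+\varepsilon L)|V|+\varepsilon|x_n-a|<\ell_n(x_n)+\varepsilon|x_n-a|.
\]
This contradicts the choice of $x_n$. \qed

\section{Proof of Theorem \ref{main}}\label{proofmain}

By Fact \ref{exist} there is a good pair $(a,b)\ne(0,0)$, and then $z_y(a,b)\ne0$. The tangent direction of the arc is continuous and not constant, so it takes infinitely many values. Choose a point of the arc, other than an endpoint, where the tangent is neither vertical nor of slope $z_x(a,b)$. Around this point the arc contains the graph of a $\mathcal C^1$ function $\gamma$, defined near some $t_0$, with $\gamma'(t_0)\ne z_x(a,b)$. Put
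\[
H(\alpha,x,y):=z(x,y)+\gamma(\alpha-x),\qquad \alpha_0:=a+t_0 .
\]
At $(\alpha_0,a,b)$ we have $H_x=z_x(a,b)-\gamma'(t_0)\ne0$ and $H_y=z_y(a,b)\ne0$. By Proposition \ref{prop}, for every $(\alpha,c)$ near $(\alpha_0,c_0)$ there is $(x,y)\in A\times B$ with $H(\alpha,x,y)=c$. This means that
\[
(\alpha,c)=\bigl(x,z(x,y)\bigr)+\bigl(\alpha-x,\gamma(\alpha-x)\bigr)\in P(A,B)+\Gamma .
\]
Hence $(\alpha_0,c_0)$ is an interior point of $P(A,B)+\Gamma$. \qed

\section{Proof of Theorem \ref{dust}}\label{proofdust}

As in Jiang's proof of \cite[Corollary 1.7]{Jiang}, the gain comes from the discreteness of the gap lengths. The bounded gaps of $C_\lambda$ have lengths $(1-2\lambda)\lambda^k$, $k\geq0$, with bridges of length $\lambda^{k+1}$. Thus $\tau:=\tau(C_\lambda)=\lambda/(1-2\lambda)$. Since
\[
\lambda-(1-2\lambda)^2=(4\lambda-1)(1-\lambda)>0,
\]
we can choose numbers $\lambda/\tau<m<s<M<\tau$.

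Let $A=B=C_\lambda$, and let $(a,b)$ be as in Definition \ref{good}(ii). Define $H$ and $\alpha_0$ as in Section \ref{proofmain}, with $z(x,y)=y$, $\gamma(t)=\sqrt{1-t^2}$, and $t_0$ chosen so that $|\gamma'(t_0)|=s$. It is enough to show that the conclusion of Proposition \ref{prop} holds for this $H$.

In Sections \ref{prelim} and \ref{cantor}, the assumption $\tau(A)\tau(B)>1$ served only to deduce from \eqref{step1} and \eqref{step2} that $\ell_n(x')\le\theta|V|$, for a constant $\theta<1$ fixed in advance. With the present $m$ and $M$, these two inequalities give
\[
|U|<|V|/\lambda\qquad\text{and}\qquad \ell_n(x')<|U|.
\]
The ratio of the lengths of any two bounded gaps is an integer power of $\lambda$. Therefore $|U|\le|V|$ and $\ell_n(x')\le\lambda|U|\le\lambda|V|$, and the same proof applies with $\theta:=\lambda$. \qed

\end{document}
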